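\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\cS{\mathcal{S}}
\def\cR{\mathcal{R}}
\def\cP{\mathcal{P}}
\def\cZ{\mathcal{Z}}
\def\cE{\mathcal{E}}
\def\IZ{\mathbb{Z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Markov Partitions without Coupling for Hyperbolic Systems with Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Chen, Wang and Zhang states that a uniformly hyperbolic surface map with singularities has a hyperbolic product set whose first return map is Markov and whose return time has an exponential tail. We give a short proof that uses neither the coupling lemma nor periodic orbits. The product set is given by an explicit formula. It is a piece of a Pesin set in which the distance from a point to the singularities is replaced by the distance from the whole cell of continuity containing the point. The Markov property then takes a few lines, and the tail bound follows from the growth lemma and a covering argument.
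\end{abstract}

\tableofcontents

\section{Introduction}

Sinai's dispersing billiards \cite{Sin70} are the model example of a hyperbolic system with singularities. For smooth uniformly hyperbolic systems, statistical properties can be read off from a finite Markov partition \cite{Sin72,B75}. Singularities make stable and unstable manifolds arbitrarily short, so the partitions built for billiards in \cite{BS80,BSC90} are countable and consist of Cantor sets. Exponential mixing was eventually obtained by other means: the towers of Young \cite{Y98,C99}, and the coupling of standard pairs \cite{CD,CM,CZ09}. The return time of a Young tower need not be a first return time, so in general the tower is only an extension of the system.

Chen, Wang and Zhang \cite[Theorem 1]{CWZ} obtained a tower with exponential tail whose return time is the first return time, and hence a countable Markov partition of the system itself. They construct a magnet, decompose it with the coupling lemma of \cite{CZ09}, and use the resulting coding to find a periodic orbit. The invariant manifolds of this orbit bound a second magnet. The coupling lemma is then applied again, and an analysis of the gaps of the Cantor set excludes earlier returns. Domains bounded by invariant manifolds of periodic points are also the basis of the first return towers of Climenhaga, Luzzatto and Pesin \cite{CLP} for iterates of surface diffeomorphisms. A different approach, due to Lima and Matheus \cite{LM18}, gives finite-to-one codings of billiard maps.

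In this paper we prove the theorem of \cite{CWZ} by writing the product set down. Let $\cS_{\pm j}$ be the singularity set of $T^{\pm j}$, and call the connected components of $M\setminus(\cS_j\cup\cS_{-j})$ the $j$-cells. Fix $\lambda<1$ close enough to $1$, and let $G_j$ be the union of the $j$-cells at distance at least $\lambda^j$ from $\cS_1$. For a large $N$, put
\begin{equation}\label{def R}
\cR=\bigcap_{k\in\IZ}T^{-k}G_{N+|k|}.
\end{equation}
We show that the $N$-cells cut $\cR$ into finitely many hyperbolic product sets, and that any one of them with positive measure satisfies the theorem. There are two reasons.
\begin{itemize}
\item[(1)] \emph{Every return to $\cR$ is Markov.} Suppose that $x$ and $y$ lie on one stable manifold in the same piece of $\cR$, and that $T^nx\in\cR$. Of the conditions required for $T^ny\in\cR$, those at times $k\le n/2$ follow from $y\in\cR$. Those at times $k>n/2$ concern cells that $T^ky$ shares with $T^kx$.
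\item[(2)] \emph{Returns to $\cR$ are frequent.} A passage at distance $\lambda^m$ from $\cS_1$ prevents returns only during a time interval of length about $2m$. By the growth lemma, the probabilities of passages with disjoint intervals are submultiplicative.
\end{itemize}

Several ingredients are classical. Sets of points that approach the singularities at a slow exponential rate go back to \cite{KS86,P92}, and they underlie the Cantor sets of \cite{Y98,C99}. The growth lemma is due to Chernov \cite{C99}, and in the present generality to Chernov and Zhang \cite{CZ09}. The continuation of singularity curves comes from \cite{BSC90,CM}. We include the short proofs of the versions that we need. Step (2) is in the spirit of the slow recurrence condition of \cite{ABV}, and recurrence to Pesin sets is also central in \cite{BCS}. The times at which an orbit visits $\cR$ resemble the regeneration times of \cite{CFF}. What we have not found in the literature is the observation that imposing Pesin's condition on cells, as in \eqref{def R}, makes it exactly Markov.

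Section \ref{sec ass} contains the assumptions and the theorem. Section \ref{sec growth} proves the growth lemma, and Section \ref{sec geom} describes the geometry of cells. The theorem is proved in Section \ref{sec proof}. The statistical and thermodynamic consequences drawn from it in \cite{CWZ} are not revisited here.

\section{Assumptions and Main Result}\label{sec ass}

Let $M$ be a compact Riemannian surface, possibly with boundary, with distance $d$. We write $m_W$ for arc length on a curve $W$, and $|W|$ for its length. The letters $K$ and $c$ denote positive constants that depend only on the system and may change from line to line.

\subsection{Assumptions}

We list the parts of the hypotheses of \cite{CWZ} that we use, with the same labels.

\medskip
\noindent\textbf{(H1) Uniform hyperbolicity.} There are continuous fields of closed cones $C^u$ and $C^s$ on $M$, at a uniformly positive angle from each other, and a constant $\Lambda>1$. Wherever they are defined, $DT$ maps $C^u$ into $C^u$ and $DT^{-1}$ maps $C^s$ into $C^s$, in both cases expanding vectors by a factor of at least $\Lambda$.

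\medskip
A $C^1$ curve tangent to $C^u$ is an \emph{unstable curve}. It is an \emph{unstable manifold} if all its backward images are unstable curves. Stable curves and manifolds are defined in the same way, with $C^s$ and forward images.

\medskip
\noindent\textbf{(H2) Singularities.} There are closed sets $\cS_0\supset\partial M$ and $\cS_{\pm1}=\cS_0\cup T^{\mp1}\cS_0$ with the following properties.
\begin{itemize}
\item[(1)] $T:M\setminus\cS_1\to M\setminus\cS_{-1}$ is a $C^{1+\gamma_0}$ diffeomorphism, where $\gamma_0\in(0,1]$.
\item[(2)] Each of $\cS_{\pm1}$ is a finite or countable union of compact smooth curves. The curves of $\cS_0$ are uniformly transverse to the cones. The other curves of $\cS_1$ are stable, and the other curves of $\cS_{-1}$ are unstable. A curve of $\cS_{\pm1}$ can end only inside another curve of $\cS_{\pm1}\setminus\cS_0$, or on $\cS_0$.
\item[(3)] $\|D_xT\|\le K\,d(x,\cS_1)^{-q_0}$ for some $q_0\in(0,1)$.
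\end{itemize}

For $j\ge1$, let $\cS_{\pm j}=\bigcup_{k=0}^{j-1}T^{\mp k}\cS_{\pm1}$. This set is closed, because its complement is the domain of $T^{\pm j}$. Let $\cS_{\pm\infty}=\bigcup_j\cS_{\pm j}$, and let $\Omega=M\setminus(\cS_\infty\cup\cS_{-\infty})$ be the set of points with a complete orbit. We write $W^s(x)$ and $W^u(x)$ for the maximal stable and unstable manifolds through $x$, when they exist. They are open arcs that avoid $\cS_\infty$ and $\cS_{-\infty}$ respectively. For $\sigma\in\{s,u\}$, let $r^\sigma(x)$ be the distance along $W^\sigma(x)$ from $x$ to its nearer end.

\medskip
\noindent\textbf{(H3) SRB measure.} There is an ergodic invariant probability measure $\mu$ whose conditional measures on maximal unstable manifolds are absolutely continuous.

\medskip
Since $\cS_1$ meets each unstable manifold in a countable set, $\mu(\Omega)=1$.

\medskip
\noindent\textbf{(H4) Regularity.}
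\begin{itemize}
\item[(1)] Stable and unstable manifolds have length at most $c_M$.
\item[(2)] If $W$ is an unstable manifold disjoint from $\cS_1$, the Jacobian of $T$ along $W$ satisfies $|\log J_WT(x)-\log J_WT(y)|\le K\,d(x,y)^{\gamma_0}$.
\item[(3)] The stable holonomy between nearby unstable manifolds is absolutely continuous, and its Jacobian is uniformly bounded away from $0$ and $\infty$.
\end{itemize}

\noindent\textbf{(H5) One-step expansion.} For an unstable manifold $W$, let $V_\alpha$ be the components of $T(W\setminus\cS_1)$, and let $W_\alpha=T^{-1}V_\alpha$. For some $s_0\in(0,1]$,
\[
\liminf_{\delta\to0}\ \sup_{|W|<\delta}\ \sum_\alpha\Big(\frac{|W|}{|V_\alpha|}\Big)^{s_0}\frac{|W_\alpha|}{|W|}<1 .
\]

\begin{remark}\label{rem conv}
Three points are left implicit in \cite{CWZ}, and we read them in the usual way (compare \cite[\S1.2]{VZ16}). The surface $M$ is compact. Assumption (H4) applies to all stable and unstable manifolds. The last sentence of (H2)(2) means that singularity curves have no free ends, so that each point of $\cS_1$ is an interior point of a curve of $\cS_1$. At points outside $\cS_0$ this is literally what (H2)(2) says. At points of $\cS_0$ we need it only in Lemma \ref{lem cut}, and Remark \ref{rem corners} allows finitely many exceptions.

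The paper \cite{CWZ} also assumes that $\mu$ is mixing and that $T$ is time reversible. It further assumes a bound on the area of neighborhoods of $\cS_{\pm1}$, bounded curvature, and regularity of the holonomy Jacobian. We do not use these assumptions.
\end{remark}

\subsection{Statement of the Result}

\begin{definition}
A closed set $R$ is a \emph{hyperbolic product set} if, for all $x,y\in R$, the manifolds $W^u(x)$ and $W^s(y)$ exist and have exactly one common point in $R$. For $\sigma\in\{s,u\}$, a set $A\subset R$ is a \emph{$\sigma$-subset} if $W^\sigma(x)\cap A=W^\sigma(x)\cap R$ for all $x\in A$.
\end{definition}

\begin{theorem}\label{main}
Under (H1)--(H5) there is a hyperbolic product set $\cR^*$ with $\mu(\cR^*)>0$ and the following properties.
\begin{enumerate}
\item[(1)] \textbf{Decomposition.} There are pairwise disjoint closed $s$-subsets $\cR_n^*\subset\cR^*$, $n\ge1$, whose union is $\cR^*$ mod $\mu$.
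\item[(2)] \textbf{Proper first return.} For every $n$, the set $T^n\cR_n^*$ is a $u$-subset of $\cR^*$, and $T^i\cR_n^*\cap\cR^*=\emptyset$ for $0<i<n$.
\item[(3)] \textbf{Exponential tail.} There are $C_*>0$ and $\theta_*\in(0,1)$ such that $\sum_{k\ge n}\mu(\cR^*_k)\le C_*\theta_*^n$ for all $n\ge1$.
\end{enumerate}
Consequently $\cP=\{T^k\cR_n^*:\ n\ge1,\ 0\le k<n\}$ is a Markov partition of $M$ mod $\mu$.
\end{theorem}

In \cite{CWZ} the disjointness statements and the $s$- and $u$-subset properties are asserted mod $\mu$. Here they hold at every point.

\section{Growth Lemmas}\label{sec growth}

\subsection{Families of Unstable Arcs}

We use one standard fact about SRB measures (see \cite[\S6]{LY85} and \cite[Chapter 5]{CM}). The conditional measure of $\mu$ on a maximal unstable manifold $W$ has a density $\rho_W$ with
\[
\frac{\rho_W(y)}{\rho_W(x)}=\lim_{n\to\infty}\frac{J_WT^{-n}(y)}{J_WT^{-n}(x)} .
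\]
For an arc $I\subset W$, let $\mu_I$ be the normalized restriction of this measure to $I$. Summing (H4)(2) along backward orbits gives
\begin{equation}\label{density}
e^{-K|I|^{\gamma_0}}\le |I|\,\frac{d\mu_I}{dm_I}\le e^{K|I|^{\gamma_0}} .
\end{equation}

Let $M^u$ be the union of the maximal unstable manifolds. Call a measurable set $A\subset M^u$ \emph{$u$-open} if it meets each of them in a relatively open set. The components of these intersections are the \emph{arcs} of $A$, and $I_A(x)$ denotes the arc containing $x$. If $A$ is $u$-open, then so is $TA:=T(A\setminus\cS_1)$. Put
\[
\cZ(A)=\int_A|I_A(x)|^{-s_0}\,d\mu(x).
\]
By (H4)(1), we have $\mu(A)\le K\cZ(A)$.

\begin{lemma}[Growth lemma]\label{lem growth}
There is $\vartheta\in(0,1)$ such that
\[
\cZ(T^nA)\le\vartheta^n\cZ(A)+K\mu(A)
\]
for every $u$-open set $A$ and every $n\ge0$. Moreover, $\cZ(M^u)<\infty$.
\end{lemma}

\begin{proof}
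For an arc $I$, put $\Sigma(I)=\sum_\alpha\mu_I(I_\alpha)|V_\alpha|^{-s_0}$, in the notation of (H5). By (H5) and \eqref{density}, there are $\delta>0$ and $\vartheta<1$ such that $\Sigma(I)\le\vartheta|I|^{-s_0}$ whenever $|I|<\delta$. A longer arc can be cut into pieces with lengths in $[\delta/2,\delta)$. Cutting only shortens the curves $V_\alpha$, so such an arc has $\Sigma(I)\le(2/\delta)^{s_0}$. Since $\mu$ is invariant,
\[
\cZ(TA)=\int_A\Sigma(I_A(x))\,d\mu(x)\le\vartheta\cZ(A)+(2/\delta)^{s_0}\mu(A).
\]
Iterating proves the first claim.

Apply it to $A=\{x:|W^u(x)|>\eps\}$. For every $L>0$ we get
\[
\int\min\{|W^u(x)|^{-s_0},L\}\,d\mu\le\cZ(T^nA)+L\mu(M\setminus A)\le\vartheta^n\eps^{-s_0}+K+L\mu(M\setminus A).
\]
Now let $n\to\infty$, then $\eps\to0$, and then $L\to\infty$.
\end{proof}

\subsection{Repeated Visits to the Ends of Unstable Manifolds}

Let $E(\eps)=\{x\in M^u:r^u(x)<\eps\}$.

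\begin{lemma}\label{lem product}
Let $\ell\ge1$. Suppose that the integers $k_1,\dots,k_\ell$ and $m_1,\dots,m_\ell\ge1$ satisfy $k_{i+1}-k_i\ge m_i$ for $i<\ell$. Then, for all $\eps_1,\dots,\eps_\ell>0$,
\[
\mu\Big(\bigcap_{i=1}^\ell T^{-k_i}E(\eps_i)\Big)\le\prod_{i=1}^\ell K\big(\vartheta^{m_i}+\eps_i^{s_0}\big).
\]
\end{lemma}

\begin{proof}
Let $A$ be $u$-open and let $I$ be one of its arcs. The set $I\cap E(\eps)$ consists of at most two arcs $I'$, each of length at most $\min\{2\eps,|I|\}$. By \eqref{density},
\[
\mu_I(I')\le K\frac{|I'|}{|I|}\le K\Big(\frac{|I'|}{|I|}\Big)^{s_0}.
\]
Hence $\mu(A\cap E(\eps))\le K\eps^{s_0}\cZ(A)$ and $\cZ(A\cap E(\eps))\le K\cZ(A)$. Lemma \ref{lem growth} now gives
\begin{equation}\label{one visit}
\cZ\big(T^n(A\cap E(\eps))\big)\le K(\vartheta^n+\eps^{s_0})\,\cZ(A).
\end{equation}
Put $k_{\ell+1}=k_\ell+m_\ell$, $A_0=M^u$ and $A_i=T^{k_{i+1}-k_i}(A_{i-1}\cap E(\eps_i))$. The measure to be estimated is $\mu(A_\ell)\le K\cZ(A_\ell)$. Apply \eqref{one visit} $\ell$ times and use $\cZ(M^u)<\infty$.
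\end{proof}

\section{Singularity Curves and Cells}\label{sec geom}

\subsection{Boxes and Walls}

Extend $M$ slightly beyond its boundary. There are $r_0>0$ and $\kappa\in(0,1)$ such that each $x\in M$ is the origin of uniformly bi-Lipschitz coordinates $(u,v)\in[-r_0,r_0]^2$ in which
\[
|dv|\le\kappa|du|\ \text{ on }C^u,\qquad |du|\le\kappa|dv|\ \text{ on }C^s\text{ and along the curves of }\cS_0 .
\]
Indeed, let $\omega>0$ be a lower bound for the angles in (H1) and (H2)(2), and take the two lines that enclose $C^u_x$ with an angular margin of $\omega/2$. Compose normal coordinates at $x$ with a linear map sending these lines to the diagonals, and use the uniform continuity of $C^u$.

For $r\le r_0$, the square $Q_r(x)=[-r,r]^2$ is called a \emph{box}. A \emph{$u$-graph} in it is a curve $v=f(u)$, where $f:[-r,r]\to[-r,r]$ is $\kappa$-Lipschitz. An \emph{$s$-graph} is such a curve $u=g(v)$. Since $\kappa<1$, a $u$-graph and an $s$-graph meet at exactly one point, and there each passes from one side of the other to the opposite side.

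Put $a=3/(1-\kappa)$. A $u$-graph that meets $Q_t$ satisfies $|f(u)|\le2t+\kappa|u|$, and similarly for $s$-graphs. Also,
\begin{equation}\label{trap}
|v|\le 2t+\kappa|u|\ \text{ and }\ |u|\le2t+\kappa|v|\quad\Longrightarrow\quad(u,v)\in Q_{at}.
\end{equation}
Call the points of $Q_{r/a}$ \emph{central} in $Q_r$. A $\kappa$-Lipschitz graph over the $u$-axis through a central point cannot reach the sides $|v|=r$. In particular, an unstable curve that extends for a length $Kr$ on both sides of a central point contains a $u$-graph. The same holds with $u$ and $v$ exchanged.

\begin{lemma}[Walls]\label{lem wall}
Let $p$ be a central point of a box $Q$, and let $j\ge1$. If $p\in\cS_j$, then $p$ lies on an $s$-graph contained in $\cS_j$. If $p\in\cS_{-j}$ and $Q\cap\cS_0=\emptyset$, then $p$ lies on a $u$-graph contained in $\cS_{-j}$.
\end{lemma}

\begin{proof}
We claim that each $q\in\cS_j$ is an interior point of a curve in $\cS_j$ that is either stable or contained in $\cS_0$. Let $k\ge0$ be minimal with $T^kq\in\cS_1$. If $k=0$, the claim is (H2)(2). If $k>0$, then $T^kq\notin\cS_{-1}\supset\cS_0$. So $T^kq$ lies inside a stable curve of $\cS_1$, which we pull back by the local diffeomorphism $T^k$.

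Now consider the $\kappa$-Lipschitz graphs $u=g(v)$ in $\cS_j\cap Q$ that start at $p$ and run upwards. Since $\cS_j$ is closed, the Arzel\`a--Ascoli theorem provides one that reaches a maximal height. If it ended below the top of $Q$, its end would be interior to $Q$, and the claim would let us extend it. So it reaches the top, and the same argument applies downwards. The proof for $\cS_{-j}$ is the same, since each point of $\cS_{-j}\setminus\cS_0$ lies inside an unstable curve in $\cS_{-j}$.
\end{proof}

We call these graphs \emph{walls}. Their first use is to show that an orbit cannot pass close to $\cS_1$ unless its unstable manifold ends nearby.

\begin{lemma}\label{lem cut}
For $x\in M^u\setminus\cS_1$ we have $r^u(Tx)\le K\,d(x,\cS_1)^{1-q_0}$.
\end{lemma}

\begin{proof}
Let $I$ be the component of $W^u(x)\setminus\cS_1$ containing $x$, so that $TI=W^u(Tx)$. For $y\in I$, let $h(y)$ be the distance along $I$ from $y$ to its nearer end. Then $I$ contains a $u$-graph of the box $Q_{ch(y)}(y)$. No central point of this box belongs to $\cS_1$, because the wall through it would meet $I$. Hence $d(y,\cS_1)\ge c\,h(y)$. Integrating (H2)(3) from $x$ to the nearer end of $I$ gives
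\[
r^u(Tx)\le K\int_0^{h(x)}t^{-q_0}\,dt\le K h(x)^{1-q_0}\le K\,d(x,\cS_1)^{1-q_0}.\qedhere
\]
\end{proof}

\subsection{Pesin Sets}

Fix $\lambda=\Lambda^{-1/2}$. For $\delta\in(0,1]$, define
\[
P(\delta)=\{x\in\Omega:\ d(T^kx,\cS_1)\ge\delta\lambda^{|k|}\ \text{for all }k\in\IZ\}.
\]
Clearly $T^kP(\delta)\subset P(\delta\lambda^{|k|})$. The orbits of the points of $P(\delta)$ form a closed subset of $M^\IZ$, so $P(\delta)$ is compact. The next lemma is the Hadamard--Perron theorem in our setting.

\begin{lemma}\label{lem HP}
If $x\in P(\delta)$, then $r^s(x)\ge\delta/2$ and $r^u(x)\ge\delta/2$.
\end{lemma}

\begin{proof}
Let $\delta_k=\frac12\delta\Lambda^{-|k|}$. The closed ball $O_k$ of radius $\delta_k$ about $T^kx$ misses $\cS_1$. Say that a curve is \emph{full at time $k$} if it has length $\delta_k$ on each side of $T^kx$.

For $k<0$, the image of an unstable curve that is full at time $k$ contains one that is full at time $k+1$. For $k\ge0$, the preimage of a stable curve that is full at time $k+1$ contains one that is full at time $k$. Indeed, $TO_k$ is a compact subset of $M\setminus\cS_{-1}$. So the curve can be pulled back from $T^{k+1}x$ for as long as its preimage stays in $O_k$, and lengths grow by a factor of at least $\Lambda$.

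Start with any stable curve that is full at time $n$. We obtain a curve $\gamma_n$, full at time $0$, such that $T^k\gamma_n$ is a stable curve in $O_k$ for $0\le k\le n$. For $m\le n$, the curve $\gamma_n$ is tangent to the cone field $DT^{-m}C^s$, which is continuous on the compact set $\bigcap_{k=0}^mT^{-k}O_k$. These cones have opening at most $K\Lambda^{-2m}$, because $DT^{-m}$ expands $C^s$ by $\Lambda^m$ and contracts the transverse cone $DT^mC^u$ by $\Lambda^{-m}$. The unit tangents of the curves $\gamma_n$ are therefore equicontinuous, and a subsequence converges in $C^1$. The limit is a stable manifold that is full at time $0$. The unstable case is the same, starting at time $-n$.
\end{proof}

\subsection{Cells}

A \emph{$j$-cell} is a connected component of the open set $M\setminus(\cS_j\cup\cS_{-j})$. Each $(j+1)$-cell lies in a $j$-cell. Any union of $j$-cells meets $\Omega$ in a set that is both open and closed in $\Omega$.

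\begin{lemma}\label{lem cell}
There is $j_0$ with the following property. Let $j\ge j_0$, and let $C$ be the $j$-cell of a point $x\in P(\lambda^j)$.
\begin{itemize}
\item[(1)] $\diam C\le\lambda^j$.
\item[(2)] For each $y\in C\cap P(\lambda^j)$ there is a point $z\in W^u(x)\cap W^s(y)$ such that the unstable arc from $x$ to $z$ and the stable arc from $y$ to $z$ both lie in $C$.
\item[(3)] If $y\in W^s(x)$, then $z=x$. If $y\in W^u(x)$, then $z=y$.
\end{itemize}
\end{lemma}

\begin{proof}
We work in the box $Q=Q_r(x)$ with $r=c\lambda^j$. Here $c$ is so small that $Q$ misses $\cS_0$ and that, by Lemma \ref{lem HP}, the invariant manifolds of any central point belonging to $P(\lambda^j)$ contain a $u$-graph and an $s$-graph. Let $U\subset W^u(x)$ be the $u$-graph through $x$.

(1) An arc of an unstable manifold that misses $\cS_j$ has length at most $c_M\Lambda^{-j}$, since $T^j$ maps it onto an unstable manifold. So $U$ meets $\cS_j$ on both sides of $x$ within $Q_t$, where $t=K\Lambda^{-j}=K\lambda^{2j}$. For large $j$ we have $a^3t\le r$. Lemma \ref{lem wall} then gives walls $u=g_\pm(v)$ in $\cS_j$ that meet $Q_t$ and satisfy $g_-(0)<0<g_+(0)$. In the same way, $W^s(x)$ gives walls $v=f_\pm(u)$ in $\cS_{-j}$. The open set
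\[
\{(u,v):\ g_-(v)<u<g_+(v),\ \ f_-(u)<v<f_+(u)\}
\]
contains $x$, and it lies in $Q_{at}$ by \eqref{trap}. Its boundary lies in $\cS_j\cup\cS_{-j}$, so it contains $C$. Thus $\diam C\le K\lambda^{2j}\le\lambda^j$ for large $j$.

(2) Let $V\subset W^s(y)$ be the $s$-graph through $y$, and let $z$ be the point where it meets $U$. By \eqref{trap}, the point $z$ and the two arcs lie in $Q_{a^2t}$, so all their points are central. The arc from $y$ to $z$ misses $\cS_j$. Suppose that it contains a point of $\cS_{-j}$. This point is neither $y$ nor $z$, so the wall through it separates $y$ from $z$ in $Q$. But $C\cup U$ is a connected subset of $Q\setminus\cS_{-j}$ that contains both points, which is a contradiction. Hence the arc lies in $C$. The same argument, with $\cS_j$ and $C\cup V$, applies to the arc from $x$ to $z$.

(3) If $y\in W^s(x)$, then $x$ and $z$ are joined by an arc of $W^s(x)$ and also by an unstable arc that misses $\cS_j$. Let $m=\lfloor j/2\rfloor$. The images of both arcs under $T^m$ have length at most $c_M\Lambda^{-m}$. For large $j$ they lie in one box, where they can meet only once. So $z=x$. The second statement follows in the same way, using $T^{-m}$.
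\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec proof}

The proof has four steps.
\begin{itemize}
\item[(i)] The set $\cR$ is a finite union of hyperbolic product sets, and all returns to them are Markov.
\item[(ii)] Outside an exponentially small set, orbits spend more than half of their time in $\cR$.
\item[(iii)] Any piece $\cR^*$ of positive measure has properties (1) and (2).
\item[(iv)] An orbit is exponentially unlikely to visit $\cR$ many times while avoiding $\cR^*$.
\end{itemize}

\subsection{The Product Sets}

Let $G_j$ be the union of the $j$-cells $C$ with $d(C,\cS_1)\ge\lambda^j$. Since cells shrink and $\lambda^j$ decreases,
\begin{equation}\label{monotone}
G_j\cap\Omega\subset G_{j+1}.
\end{equation}
For $N\ge j_0$, let
\[
\cR=\{x\in\Omega:\ T^kx\in G_{N+|k|}\ \text{for all }k\in\IZ\}.
\]

\begin{proposition}\label{prop markov}
The set $\cR$ has the following properties.
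\begin{itemize}
\item[(1)] $P(2\lambda^N)\subset\cR\subset P(\lambda^N)$.
\item[(2)] The nonempty intersections of $\cR$ with $N$-cells are finitely many compact hyperbolic product sets $R_1,\dots,R_J$.
\item[(3)] Let $x,y\in R_i$ and $1\le l\le J$. If $y\in W^s(x)$, then
\[
T^nx\in R_l\iff T^ny\in R_l\qquad\text{for all }n\ge0 .
\]
If $y\in W^u(x)$, the same holds for all $n\le0$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) The second inclusion is immediate. For the first, let $x\in P(2\lambda^N)$ and $j=N+|k|$. Then $T^kx\in P(2\lambda^j)$, and its $j$-cell has diameter at most $\lambda^j$ by Lemma \ref{lem cell}(1). So $T^kx\in G_j$.

Parts (2) and (3) rest on one observation. If an arc of a stable manifold lies in an $N$-cell and $k\ge0$, then its image under $T^k$ is connected and misses both $\cS_\infty$ and $\cS_{-(N+k)}$. Therefore:
\begin{equation}\label{same cell}
\text{the image of the arc under $T^k$ lies in one $j$-cell, for every $j\le N+k$.}
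\end{equation}
The same is true for arcs of unstable manifolds and $T^{-k}$.

(2) The set $\cR$ is closed in $\Omega$ and contained in the compact set $P(\lambda^N)\subset\Omega$. So it is compact, and the disjoint open $N$-cells cut it into finitely many compact pieces. Given $x,y\in R_i$, take $z\in\Omega$ from Lemma \ref{lem cell}(2). By \eqref{same cell}, the point $T^kz$ shares its $(N+|k|)$-cell with $T^ky$ when $k\ge0$, and with $T^kx$ when $k\le0$. Hence $z\in R_i$. If $z'\in R_i$ is another point of $W^u(x)\cap W^s(y)$, then $z'\in W^u(z)\cap W^s(z)$. Lemma \ref{lem cell}(3), applied to the pair $z,z'$, gives $z'=z$.

(3) Let $y\in W^s(x)$, and suppose that $T^nx\in R_l$ with $n\ge0$. By Lemma \ref{lem cell}(2) and (3), the stable arc from $x$ to $y$ lies in an $N$-cell, so \eqref{same cell} applies to it. In particular, $T^nx$ and $T^ny$ lie in the same $N$-cell. It remains to check that
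\[
T^ky\in G_{N+|k-n|}\qquad\text{for all }k\in\IZ .
\]
If $k\le n/2$, then $|k|\le|k-n|$, and this follows from $y\in\cR$ and \eqref{monotone}. If $k>n/2$, then $|k-n|\le k$. So $T^ky$ lies in the same $(N+|k-n|)$-cell as $T^kx$, and $T^kx\in G_{N+|k-n|}$ because $T^nx\in\cR$. Exchanging $x$ and $y$ gives the converse. The unstable case is symmetric.
\end{proof}

\subsection{Returns to $\cR$ are Frequent}

Let $B_m=\{x:d(x,\cS_1)<2\lambda^m\}$. By Lemma \ref{lem cut}, we have $TB_m\subset E(K\lambda^{(1-q_0)m})$ mod $\mu$. Put $\beta=\max\{\vartheta,\lambda^{(1-q_0)s_0}\}<1$. Lemma \ref{lem product} gives a constant $K_1$, independent of $N$, such that
\begin{equation}\label{independent}
\mu\Big(\bigcap_iT^{-k_i}B_{m_i}\Big)\le\prod_iK_1\beta^{m_i}
\end{equation}
for every finite family of pairwise disjoint intervals $[k_i-m_i,k_i+m_i]$ with $m_i\ge1$.

Let $\cE_n$ be the set of $x\in\Omega$ such that $T^tx\in\cR$ for at most $n/2$ of the times $t=0,\dots,n-1$.

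\begin{lemma}\label{lem frequent}
If $N$ is large enough, then $\mu(\cE_n)\le K\beta^{n/72}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $x\in\cE_n$. For each $t\in[0,n)$ with $T^tx\notin\cR$, Proposition \ref{prop markov}(1) gives $T^tx\notin P(2\lambda^N)$. So we can choose $k$ such that
\[
T^kx\in B_m,\qquad m=N+|k-t| .
\]
The interval $[k-m,k+m]$ contains $t$, so together these intervals cover at least $n/2$ integers.

The points $x$ for which some $m$ exceeds $n$ have measure at most $2n\sum_{m>n}K_1\beta^m\le Kn\beta^n$. For any other $x$, all the centers $k$ lie in $[-n,2n)$. Go through the intervals in order of decreasing length, and keep each one that is disjoint from those already kept. The kept intervals $[k_i-m_i,k_i+m_i]$, enlarged threefold, cover all the others. Hence $3\sum_i(2m_i+1)\ge n/2$, and so $\sum_im_i\ge n/18$.

By \eqref{independent}, the set of points that produce a given family of kept intervals has measure at most $\beta^{n/36}\prod_iK_1\beta^{m_i/2}$. Each of the $3n$ possible centers is either unused or carries one value $m\ge N$. Summing over all families therefore gives at most
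\[
\beta^{n/36}\Big(1+K_1\sum_{m\ge N}\beta^{m/2}\Big)^{3n}.
\]
This is at most $\beta^{n/72}$ when $N$ is large.
\end{proof}

\begin{remark}\label{rem corners}
Suppose that the curves of $\cS_0$ have a finite set $Y$ of free ends or corners. Lemma \ref{lem wall} then holds in boxes that miss $Y$, so Lemma \ref{lem cell} is unaffected. The proof of Lemma \ref{lem cut} gives $d(y,\cS_1)\ge c\min\{h(y),d(y,Y)\}$. Hence $d(x,\cS_1)<\eps$ implies that $r^u(Tx)\le K\eps^{1-q_0}$ or $d(x,Y)<K\eps$. On each unstable manifold, the points of the second kind are covered by a bounded number of open arcs of length $K\eps$. This is the only property of $E(\eps)$ used in Lemma \ref{lem product}. Summing over the two alternatives for each $i$, we recover \eqref{independent} with a larger $K_1$, and nothing else changes.
\end{remark}

\subsection{The First Return to $\cR^*$ is Proper}

Fix $N$ as in Lemma \ref{lem frequent}. Then $\mu(\cR)>0$, since otherwise every $\cE_n$ would have full measure. Let $\cR^*$ be any one of the sets $R_i$ that has positive measure, and let $C^*$ be its $N$-cell. Let $\tau$ be the first return time to $\cR^*$, and put
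\[
\cR_n^*=\{x\in\cR^*:\tau(x)=n\}.
\]
These sets are disjoint, and they cover $\cR^*$ mod $\mu$ by Poincar\'e recurrence. By definition, $T^i\cR_n^*\cap\cR^*=\emptyset$ for $0<i<n$.

By Proposition \ref{prop markov}(3), $\tau$ is constant on each set $W^s(x)\cap\cR^*$. So $\cR_n^*$ is an $s$-subset. The set $T^n\cR_n^*$ consists of the points of $\cR^*$ whose first backward return time is $n$, so it is a $u$-subset for the same reason.

To see that $\cR_n^*$ is closed, take $x$ in the compact set $\cR^*\cap T^{-n}\cR^*$, and let $0<t<n$. We have $|k-t|\ge|k|$ for $k<0$, and $|k-t|\ge|k-n|$ for $k>n$. By \eqref{monotone}, it follows that $T^tx\in\cR^*$ if and only if
\[
T^tx\in C^*\quad\text{and}\quad T^kx\in G_{N+|k-t|}\ \text{ for }0\le k\le n .
\]
These are finitely many conditions, and each is open and closed in $\Omega$. Hence $\cR_n^*$ is closed in $\cR^*\cap T^{-n}\cR^*$. This proves parts (1) and (2) of the theorem.

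Since $\mu$ is ergodic, the skyscraper $\cP$ over $\cR^*$ is a partition of $M$ mod $\mu$. For $x=T^kx_0$, with $x_0\in\cR_n^*$ and $0\le k<n$, the stable and unstable fibers of $x$ in $T^k\cR_n^*$ are
\[
\xi^s(x)=T^k\big(W^s(x_0)\cap\cR^*\big),\qquad \xi^u(x)=T^{k-n}\big(W^u(T^nx_0)\cap\cR^*\big).
\]
The Markov property asks that $T\xi^s(x)\subset\xi^s(Tx)$ and $T\xi^u(x)\supset\xi^u(Tx)$ for almost every $x$. For $k<n-1$ both inclusions are equalities. For $k=n-1$ they read
\[
T\xi^s(x)\subset W^s(Tx)\cap\cR^*,\qquad W^u(Tx)\cap\cR^*\supset\xi^u(Tx),
\]
and both follow from parts (1) and (2).

\subsection{The Exponential Tail}

Let $F$ be the first return map to $\cR$. It is invertible mod $\mu$ and preserves $\mu|_\cR$. Discard the sets $R_i$ of measure zero, and let
\[
H=\{x\in\cR:\ F^jx\in\cR^*\text{ for some }1\le j\le L\}.
\]
By ergodicity we can choose $L$ so that $\mu(H\cap R_i)>0$ for every $i$.

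By Proposition \ref{prop markov}(3), $H\cap R_i$ is an $s$-subset of $R_i$. So if $W$ and $W'$ are maximal unstable manifolds that meet $R_i$, the stable holonomy maps $W\cap H\cap R_i$ onto $W'\cap H\cap R_i$. The lengths of $W$ and $W'$ lie in $[\lambda^N,c_M]$ by Lemma \ref{lem HP}. By (H4)(3) and \eqref{density}, the numbers $\mu_W(H\cap R_i)$ and $\mu_{W'}(H\cap R_i)$ are therefore comparable, with a constant independent of $W$ and $W'$. They do not all vanish, and there are finitely many $i$. Hence there is $\eta\in(0,1)$ such that
\begin{equation}\label{eta}
\mu_W(H\cap R_i)\ge\eta\qquad\text{whenever $W$ meets $R_i$.}
\end{equation}

For $m\ge0$, let
\[
X_m=\{x\in\cR:\ F^{-j}x\notin\cR^*\text{ for }0\le j<m\}.
\]
By Proposition \ref{prop markov}(3), $X_m\cap R_i$ is a $u$-subset of $R_i$. Thus a maximal unstable manifold $W$ either misses $X_m\cap R_i$ or satisfies $W\cap R_i\subset X_m$. In both cases \eqref{eta} gives
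\[
\mu_W(X_m\cap H\cap R_i)\ge\eta\,\mu_W(X_m\cap R_i).
\]
Integrating over $W$ and summing over $i$, we get $\mu(X_m\cap H)\ge\eta\,\mu(X_m)$. Since $F^{-L}X_{m+L}=X_m\setminus H$ mod $\mu$, it follows that $\mu(X_{m+L})\le(1-\eta)\mu(X_m)$. Therefore
\[
\mu(X_m)\le(1-\eta)^{\lfloor m/L\rfloor}.
\]

Finally, let $x\in\cR^*\setminus\cE_n$ satisfy $\tau(x)\ge n$, and put $m=\lfloor n/2\rfloor$. Then $x$ returns to $\cR$ at least $m$ times before time $n$, and none of these returns is in $\cR^*$. So $F^mx\in X_m$. Together with Lemma \ref{lem frequent}, this gives
\[
\sum_{k\ge n}\mu(\cR_k^*)\le\mu(\cE_n)+\mu(X_m)\le K\beta^{n/72}+(1-\eta)^{\lfloor n/(2L)\rfloor}.
\]
This is part (3), and the proof of Theorem \ref{main} is complete. \qed

\end{document}
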